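\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,graphicx,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Y}{\rotatebox[origin=c]{180}{$Y$}}
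\newcommand{\vac}{\mathbf{1}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\doub}{\mathrm{doub}}
\newcommand{\trip}{\mathrm{trip}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\lser}[1]{(\!(#1)\!)}
\newcommand{\pser}[1]{[\![#1]\!]}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}

\title{Preprojective vertex bialgebras and ordinary K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Liu's theorem that the localized
  preprojective K-theoretic Hall algebra of any quiver is a
  multiplicative vertex bialgebra. Only textbook equivariant K-theory
  is used. In particular, the proof needs no matrix factorizations,
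  derived stacks or virtual localization, and no description of the
  algebra by generators or wheel conditions.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Liu}, Liu equips K-theoretic Hall algebras (KHAs) with a
coproduct depending on a formal variable. The resulting structure, a
\emph{braided multiplicative vertex coalgebra}, is a dual and
K-theoretic form of Joyce's vertex algebras \cite{Joyce}. Let $Q$ be a
finite quiver, with loops and multiple edges allowed, let $\fM_Q$ be
its stack of representations, and let $\sT$ be the torus which
rescales the edges and the cotangent directions. For $\fM_Q$ itself,
Liu's result reads as follows.

\begin{theorem}[Smooth case, {\cite[Theorems 3.2.8, 4.2.2]{Liu}}]
  \leavevmode
  \begin{enumerate}
  \item (Theorem~\ref{thm:coVA-smooth}) $K_\sT(\fM_Q)$ is a braided
    multiplicative vertex coalgebra.
  \item (Theorem~\ref{thm:compat-smooth}) Together with the Hall
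    product $\star$, it is a vertex bialgebra.
  \end{enumerate}
\end{theorem}

His main result concerns the preprojective stack $T^*\fM_Q$, whose KHA
is the one related to quantum loop algebras \cite{VV}. The subscript
$\loc$ denotes extension of scalars to the fraction field of
$K_\sT(\pt)$.

\begin{theorem}[Main theorems, {\cite[Theorems 3.3.3, 4.2.13]{Liu}}]
  \leavevmode
  \begin{enumerate}
  \item (Theorem~\ref{thm:coVA-preproj}) $K_\sT(T^*\fM_Q)_\loc$ is a
    braided multiplicative vertex coalgebra.
  \item (Theorem~\ref{thm:compat-preproj}) Together with the twisted
    Hall product $\star_\omega$, it is a vertex bialgebra.
  \end{enumerate}
\end{theorem}

This paper gives a simpler proof, for the same quivers, the same
coefficients and the same operators. The difficulty is that the
coproduct requires a pullback $\Phi^*$ along the direct sum map, with
values in a tensor product of K-groups, while $T^*\fM_Q$ is singular.
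Liu obtains the pullback from matrix factorizations, through
dimensional reduction \cite{Isik}. He obtains the tensor product from
a K\"unneth theorem, proved by comparison with Borel--Moore homology.
The bialgebra identity comes from virtual localization on a derived
stack, following Latyntsev \cite{Latyntsev}. Since then, Jindal,
Kaubrys and Latyntsev \cite{JKL} have proved a cohomological
counterpart for vanishing cycles, and Zhou and Zhu \cite{ZZ} have
proved the K\"unneth theorem integrally, again using dimensional
reduction.

A second proof can be assembled from the literature. Pushforward from
the zero fiber $Z$ of the moment map to the ambient vector space
embeds $K_\sT(T^*\fM_Q)_\loc$ in a shuffle algebra. This is a theorem
of Varagnolo and Vasserot \cite{VV}, and its proof also uses
dimensional reduction. By Negu\c{t}'s generation theorem
\cite{NegutWheel}, the image $J$ is cut out by wheel conditions, and
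the shuffle coproduct preserves those \cite[\S 4.3.6]{Liu}.

We also work in the shuffle algebra, but replace each of the two deep
inputs, dimensional reduction and the generation theorem, by an
argument of a few lines.
\begin{itemize}
\item Let $N$ be the variety of representations of $Q$ equipped with
  an endomorphism. A single hypersurface is an affine bundle over both
  the complement of $Z$ and the complement of $N$. So the pushforwards
  from $Z$ and from $N$ have isomorphic kernels
  (Lemma~\ref{lem:two-kernels}). For $N$, injectivity can be checked
  one nilpotent orbit at a time.
\item There is no need to compute $J$, since it consists of the
  classes which vanish on the \emph{smooth} complement of $Z$. A
  representation which violates the preprojective relation still does
  so after adding a direct summand. This gives $\Phi^*J \subset J
  \otimes J$ (Lemma~\ref{lem:restriction}), and so supplies the
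  pullback and the tensor product at once.
\end{itemize}
What remains are identities between products of linear factors.

Several ingredients are borrowed. The affine bundle is the one behind
motivic and cohomological dimensional reduction \cite{BBS,KS}. Passing
to $N$ and stratifying by Jordan type follows \cite{Davison,VV}; see
also \cite{Gubarevich} for general cotangent representations. The
induction over strata is the argument of Atiyah and Bott \cite{AB},
and Jindal and Negu\c{t} \cite[Theorem 2.1]{JN} prove the counterpart
of Lemma~\ref{lem:nilpotent} for loop-nilpotent critical KHAs. Yu Zhao
\cite{Zhao} derived the wheel conditions by restricting to
subvarieties disjoint from $Z$. The shuffle formula for the product is
standard \cite{KS,SV,NegutWheel}, and the computation in
\S\ref{sec:compat} is the usual one for Drinfeld-type coproducts
\cite{NegutShuffle,YZ,PadHopf}. To our knowledge, what is new is
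Lemmas~\ref{lem:two-kernels} and \ref{lem:restriction} as proved here,
and the fact that they suffice.

Liu also remarks on an extension to other quivers with potential,
conditional on a K\"unneth property. That extension is not part of his
main theorems, and our method does not address it.

\subsection{Outline of the paper}

Section~\ref{sec:K} lists the facts about K-theory that we assume and
proves the embedding theorem. Section~\ref{sec:coVA} constructs the
vertex coalgebras, first for $\fM_Q$ and then for $T^*\fM_Q$.
Section~\ref{sec:bialgebra} treats the Hall products, and the proof is
complete at the end of \S\ref{sec:compat}. Critical K-theory appears
only in \S\ref{sec:comparison}, where we confirm that our $\Phi^*$
agrees with Liu's.

\section{Equivariant K-theory}
\label{sec:K}

\subsection{Notation and review}

\subsubsection{}

Schemes are quasi-projective over $\bC$, groups are linear algebraic,
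and maps are equivariant. We write $K_\Gamma(X)$ for the Grothendieck
group of $\Gamma$-equivariant coherent sheaves on $X$, and
$K_{\Gamma,1}(X)$ for Quillen's $K_1$ of the same category. Both are
modules over the representation ring $\bk_\Gamma = K_\Gamma(\pt)$. For
a vector bundle $\cE$, put $\wedge^\bullet_{-z}\cE = \sum_k (-z)^k
\wedge^k\cE$.

\subsubsection{}
\label{sec:tools}

The proof of the main theorems assumes the following standard facts;
see \cite{Thomason} and \cite[Chapter 5 and \S 6.1]{CG}.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K:les} For $Z \subset X$ closed with complement $U$, there
  is an exact sequence of $\bk_\Gamma$-modules
  \[ K_{\Gamma,1}(X) \to K_{\Gamma,1}(U) \to K_\Gamma(Z) \to K_\Gamma(X) \to K_\Gamma(U) \to 0. \]
\item\label{K:thom} Pullback along an affine bundle, meaning an
  equivariant torsor under an equivariant vector bundle, is an
  isomorphism on $K_\Gamma$ and on $K_{\Gamma,1}$. In particular
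  $K_\Gamma(E) = \bk_\Gamma$ for a representation $E$.
\item\label{K:smooth} For smooth $X$, the group $K_\Gamma(X)$ is the
  Grothendieck ring of equivariant vector bundles, so all maps between
  smooth schemes have pullbacks. A closed embedding $i$ of smooth
  schemes with normal bundle $\cN$ satisfies $i^*i_* =
  \wedge^\bullet_{-1}\cN^\vee \otimes (-)$.
\item\label{K:group} For a subgroup $\Gamma' \subset \Gamma$, we have
  $K_\Gamma(\Gamma \times_{\Gamma'} X) = K_{\Gamma'}(X)$. If a
  reductive group $G$ acts trivially on $X$, then $K_{\Gamma \times
    G}(X) = K_\Gamma(X) \otimes_\bZ \bk_G$. If $\Gamma$ is connected,
  $\bk_\Gamma$ embeds in the representation ring of a maximal torus.
\item\label{K:weyl} Let $P$ be a parabolic subgroup, with Levi factor
  $L$, of a connected reductive group $G$. Then $\bk_P = \bk_L$, and
  pushforward along $G/P \to \pt$ sends $f$ to $\sum_{w \in W_G/W_L}
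  w\big(f / \wedge^\bullet_{-1}(\lie{g}/\lie{p})^\vee\big)$.
\end{enumerate}

\subsection{The zero fiber of the moment map}

\subsubsection{}
\label{thm:injective}

Let $G$ be a product of general linear groups, with Lie algebra
$\lie{g}$, and let $\sA$ be a torus. Let $M$ be a representation of
$\sA \times G$ on which some cocharacter of $\sA$ acts with weight
$1$. Put
\[ \sT = \sA \times \bC^\times_\hbar, \qquad \Gamma = \sT \times G, \qquad \bF = \Frac \bk_\sT, \qquad (-)_\loc = (-) \otimes_{\bk_\sT} \bF. \]
Let $T^*M = M \oplus \hbar M^*$. The function
\[ \phi(x, x^*, \xi) = \langle x^*, \xi x \rangle \]
on $T^*M \times \hbar^{-1}\lie{g}$ is $\Gamma$-invariant. The moment
map is $\mu(x, x^*) = \phi(x, x^*, -) \in \hbar\lie{g}^*$. Let
$i\colon Z \hookrightarrow T^*M$ be its zero fiber.

\begin{theorem}[cf. \cite{VV}]
  The map $i_*\colon K_\Gamma(Z)_\loc \to K_\Gamma(T^*M)_\loc =
  \bk_{\Gamma,\loc}$ is injective.
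\end{theorem}

For the proof, let $W = M \times \hbar^{-1}\lie{g}$ and consider the
closed subsets
\[ N^\nil \subset N = \{(x, \xi) : \xi x = 0\} \subset W, \]
where $N^\nil$ is the locus in $N$ on which $\xi$ is nilpotent.

\subsubsection{}
\label{lem:two-kernels}

\begin{lemma}
  The pushforwards $K_\Gamma(Z) \to K_\Gamma(T^*M)$ and $K_\Gamma(N)
  \to K_\Gamma(W)$ have isomorphic kernels, as $\bk_\Gamma$-modules.
\end{lemma}

\begin{proof}
  Let $H = \phi^{-1}(1)$. For fixed $(x, x^*)$, the function $\phi$ is
  a linear form in $\xi$, which is nonzero exactly when $(x, x^*)
  \notin Z$. So $H$ is an affine bundle over $T^*M \setminus Z$. For
  fixed $(x, \xi)$, it is a linear form in $x^*$, which is nonzero
  exactly when $(x, \xi) \notin N$. So $H$ is also an affine bundle
  over $W \setminus N$. By \ref{K:les} and \ref{K:thom}, both kernels
  are isomorphic to
  \[ \coker\big(K_{\Gamma,1}(\pt) \to K_{\Gamma,1}(H)\big). \qedhere \]
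\end{proof}

\subsubsection{}
\label{lem:nilpotent}

\begin{lemma}
  The pushforward $K_\Gamma(N^\nil) \to K_\Gamma(W)$ is injective.
\end{lemma}

\begin{proof}
  List the nilpotent $G$-orbits $O_1, \ldots, O_r$ in order of
  nondecreasing dimension. They are $\Gamma$-stable. Let $N_k$ be the
  closed subset of $N$ lying over $O_1 \cup \cdots \cup O_k$. We show
  by induction that $K_\Gamma(N_k) \to K_\Gamma(W)$ is injective,
  starting from $N_0 = \emptyset$.

  Choose $e \in O_k$, with stabilizer $\Gamma_e$. The stratum
  \[ S = N_k \setminus N_{k-1} = \Gamma \times_{\Gamma_e} \ker(e|_M) \]
  is smooth and closed in $W \setminus N_{k-1}$, and $K_\Gamma(S) =
  \bk_{\Gamma_e}$ by \ref{K:thom} and \ref{K:group}. The group
  $\Gamma_e$ is an extension of $\sT$ by the centralizer $G_e$, which
  is Zariski open in the vector space of matrices commuting with $e$.
  Hence $\Gamma_e$ is connected and $K_\Gamma(S)$ is a domain.

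  The normal bundle $\cN$ of $S$ has fiber
  \[ M/\ker(e|_M) \;\oplus\; \hbar^{-1}\big(\lie{g}/[\lie{g}, e]\big) \]
  at $(0, e)$. The given cocharacter of $\sA \subset \Gamma_e$ has
  weight $1$ on the first summand. Complete $e$ to an
  $\lie{sl}_2$-triple $(e, h, f)$, with $h = 0$ if $e = 0$. The
  cocharacter $t \mapsto (t^2, t^h)$ of $\bC^\times_\hbar \times G$
  fixes $e$. It has weights $\le -2$ on the second summand, because
  $\lie{g}/[\lie{g}, e]$ is spanned by lowest weight vectors. So a
  maximal torus of $\Gamma_e$ containing these two commuting
  cocharacters has no zero weight on the fiber, and
  $\wedge^\bullet_{-1}\cN^\vee \neq 0$.

  Now suppose $c \in K_\Gamma(N_k)$ maps to zero in $K_\Gamma(W)$.
  Restricting to $W \setminus N_{k-1}$ and applying \ref{K:smooth}
  gives $\wedge^\bullet_{-1}\cN^\vee \otimes c|_S = 0$, so $c|_S = 0$.
  By \ref{K:les}, $c$ comes from $K_\Gamma(N_{k-1})$, and therefore
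  vanishes by induction.
\end{proof}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
  On $N \setminus N^\nil$, the non-leading coefficients of the
  characteristic polynomial of $\xi$ form a nowhere vanishing section
  of a trivial bundle with weights $\hbar^{-1}, \ldots, \hbar^{-n}$,
  where $n = \rank G$. Its Koszul complex is exact, so $\prod_{k=1}^n
  (1 - \hbar^k)$ annihilates $K_\Gamma(N \setminus N^\nil)$. Thus the
  first map in
  \[ K_\Gamma(N^\nil)_\loc \to K_\Gamma(N)_\loc \to K_\Gamma(W)_\loc \]
  is surjective. The composite is injective by
  Lemma~\ref{lem:nilpotent}, so the second map is injective. Now apply
  Lemma~\ref{lem:two-kernels}.
\end{proof}

\section{Braided multiplicative vertex coalgebras}
\label{sec:coVA}

\subsection{The axioms}

\subsubsection{}

Liu uses Laurent series in $(1-z)^{-1}$. Since $(1-z)^{-1} = -z^{-1} -
z^{-2} - \cdots$, these are the same as Laurent series in $z^{-1}$,
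and in this coordinate his expansion maps \cite[\S 3.1.4]{Liu} are
plain substitutions. Put $u = zw$. For series with coefficients in a
module $E$, the symbol $\equiv$ means that both sides are obtained
from one element of
\begin{equation} \label{eq:parent}
  E\pser{z^{-1}, w^{-1}, u^{-1}}[z, w, u]
\end{equation}
by substituting, where necessary, $u = zw$, $z = u/w$ or $w = u/z$. We
write $\sigma$ for the flip of two tensor factors. A superscript
$(ij)$ indicates the factors on which an operator acts.

\subsubsection{}
\label{def:coVA}

\begin{definition}[{\cite[\S\S 3.1.5--3.1.7, 3.1.13]{Liu}}]
  Let $V = \bigoplus_\alpha V(\alpha)$ be a module over a commutative
  ring $\bk$, graded by dimension vectors. A \emph{(braided
    multiplicative) vertex coalgebra} structure on $V$ consists of
  graded linear maps
  \begin{align*}
    \vac&\colon V \to \bk, & \Y(z)&\colon V \to V^{\otimes 2}\lser{z^{-1}}, \\
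    D(z)&\colon V \to V[z^\pm], & C(z)&\colon V^{\otimes 2} \to V^{\otimes 2}\lser{z^{-1}}.
  \end{align*}
  We require that $D(z)D(w) = D(zw)$, that the powers of $z$ in $C(z)$
  are bounded above on each $V(\alpha) \otimes V(\beta)$, and that the
  following hold for $h \in V$ and $b \in V^{\otimes 2}$.
  \begin{enumerate}
  \item (Covacuum) $(\vac \otimes \id)\Y(z)h = h$, and $(\id \otimes
    \vac)\Y(z)h$ is a Laurent polynomial with value $h$ at $z = 1$.
    Precomposition with $C(z)$ fixes $\vac \otimes \id$ and $\id
    \otimes \vac$.
  \item (Skew symmetry) $C(z)\Y(z)h = \sigma C(z^{-1})\Y(z^{-1})D(z)h$,
    and both sides are Laurent polynomials.
  \item (Weak coassociativity) $(\Y(z) \otimes \id)\Y(w)h \equiv (\id
    \otimes \Y(w))\Y(u)h$.
  \item (Yang--Baxter relations) $C^{(12)}(w)$ commutes with
    $C^{(23)}(z)$, and
    \begin{align*}
      (\id \otimes \Y(z))\,C(u)b &\equiv C^{(13)}(u)\,C^{(12)}(w)\,(\id \otimes \Y(z))b, \\
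      (\Y(z) \otimes \id)\,C(w)b &\equiv C^{(13)}(u)\,C^{(23)}(w)\,(\Y(z) \otimes \id)b.
    \end{align*}
  \end{enumerate}
\end{definition}

\subsection{On quiver moduli}

\subsubsection{}

Let $Q$ have vertex set $I$, and let a torus $\sT$ scale each edge $e$
by a character $a_e$. For $\alpha \in \bZ_{\ge 0}^I$, put
\[ M(\alpha) = \bigoplus_{e\colon i \to j} a_e \Hom(\bC^{\alpha_i}, \bC^{\alpha_j}), \qquad \GL(\alpha) = \prod_{i \in I} \GL(\alpha_i). \]
Then $\fM_Q = \bigsqcup_\alpha [M(\alpha)/\GL(\alpha)]$, and by
\ref{K:thom},
\[ K_\sT(\fM_Q) = R = \bigoplus_\alpha R(\alpha), \qquad R(\alpha) = \bk_{\sT \times \GL(\alpha)}. \]
An \emph{alphabet} $\bs$ of size $\alpha$ consists of a set $\bs(i)$
of $\alpha_i$ variables for each $i \in I$, and $z\bs$ denotes the
result of multiplying every variable by $z$. Elements of $R(\alpha)$
are Laurent polynomials $h(\bs)$ over $\bk_\sT$, symmetric in each
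$\bs(i)$.

Pullback along the direct sum map is restriction from
$\GL(\alpha+\beta)$ to $\GL(\alpha) \times \GL(\beta)$, that is,
\[ \Phi^*\colon R(\alpha+\beta) \to R(\alpha) \otimes R(\beta), \qquad h \mapsto h(\bs_1 \sqcup \bs_2). \]
Here and below, $\bs_k$ is the alphabet of the $k$-th tensor factor.
The operator $z^{\deg}$ records the weight of the scalars $\bC^\times
\subset \GL(\alpha)$, so $z^{\deg}h = h(z\bs)$. We write $z^{\deg_1}$
for $z^{\deg} \otimes \id$.

\subsubsection{}

For two alphabets, define the rational function
\begin{equation} \label{eq:zeta}
  \zeta(\bs, \bt) = \frac{\prod_{e\colon i \to j} \prod_{s \in \bs(i),\, t \in \bt(j)} (1 - s/(a_e t))}{\prod_{i \in I} \prod_{s \in \bs(i),\, t \in \bt(i)} (1 - s/t)}.
\end{equation}
It is \emph{bimultiplicative}, meaning that it turns a disjoint union
in either argument into a product. Also $\zeta(z\bs, z\bt) =
\zeta(\bs, \bt)$.

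Liu's operators are built from the class $\cE_{\alpha,\beta} = \sum_i
\cV_{\alpha,i}^\vee \boxtimes \cV_{\beta,i} - \sum_{e\colon i \to j}
a_e \cV_{\alpha,i}^\vee \boxtimes \cV_{\beta,j}$, where
$\cV_{\alpha,i} = \sum_{s \in \bs(i)} s$ is the tautological bundle.
For $\bs$ of size $\alpha$ and $\bt$ of size $\beta$, they are
\begin{align}
  \Theta_{\alpha,\beta}(z) &= \wedge^\bullet_{-z}\cE_{\alpha,\beta}^\vee = \frac{1}{\zeta(z\bs, \bt)}, \label{eq:theta} \\
  S_{\alpha,\beta}(z) &= (-z)^{\rank \cE_{\alpha,\beta}} \det(\cE_{\alpha,\beta}) \frac{\Theta_{\beta,\alpha}(z)}{\wedge^\bullet_{-z}\cE_{\alpha,\beta}} = \frac{\zeta(\bs, z\bt)}{\zeta(z\bt, \bs)}. \label{eq:braiding}
\end{align}
The last equality is the identity $-z\ell/(1 - z\ell) = 1/(1 -
z^{-1}\ell^{-1})$, applied to each weight $\ell$ of
$\cE_{\alpha,\beta}$.

We always expand these functions at $z = \infty$. Each linear factor
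has an invertible leading coefficient, and the products are symmetric,
so the expansions are units of $(R(\alpha) \otimes
R(\beta))\lser{z^{-1}}$. Write $\Theta(z; \bs, \bt)$ for the expansion
of \eqref{eq:theta}. It is again bimultiplicative. Its $z^k$
coefficient has degree $k$ in $\bs$ and degree $-k$ in $\bt$, so,
coefficient by coefficient,
\begin{equation} \label{eq:scaling}
  \Theta(z; w\bs, \bt) = \Theta(zw; \bs, \bt), \qquad \Theta(z; \bs, w\bt) = \Theta(z/w; \bs, \bt).
\end{equation}

\subsubsection{}
\label{thm:coVA-smooth}

\begin{theorem}
  Let $\vac$ be the projection to $R(0) = \bk_\sT$, and let
  \begin{equation} \label{eq:structure}
    D(z) = z^{\deg}, \qquad \Y_{\alpha,\beta}(z) = \Theta_{\alpha,\beta}(z) \cdot z^{\deg_1}\Phi^*, \qquad C_{\alpha,\beta}(z) = \Theta_{\alpha,\beta}(z)^{-1} \cdot (-).
  \end{equation}
  These operators make $K_\sT(\fM_Q)$ a vertex coalgebra over
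  $\bk_\sT$. The same holds with $\Frac \bk_\sT$ as the ring of
  coefficients.
\end{theorem}

\begin{proof}
  Abbreviate $\Theta(z; \bs_k, \bs_l)$ to $\Theta_{kl}(z)$, so that
  $\Y(z)h = \Theta_{12}(z)\,h(z\bs_1 \sqcup \bs_2)$. Clearly $D(z)D(w)
  = D(zw)$. On each graded piece, $C(z)$ is multiplication by a fixed
  Laurent series. This gives the bound on powers of $z$ and the
  commutativity in (iv). Axiom (i) holds because $\Theta = 1$ when
  either alphabet is empty. Both sides of (ii) equal $h(z\bs_1 \sqcup
  \bs_2)$. Finally, by bimultiplicativity and \eqref{eq:scaling}, both
  sides of (iii), and of the two relations in (iv), are obtained
  respectively from the elements
  \begin{equation} \label{eq:three-series}
    \begin{gathered}
      \Theta_{12}(z)\,\Theta_{13}(u)\,\Theta_{23}(w)\; h(u\bs_1 \sqcup w\bs_2 \sqcup \bs_3), \\
      \Theta_{12}(w)^{-1}\,\Theta_{13}(u)^{-1}\,\Theta_{23}(z)\; b(\bs_1,\, z\bs_2 \sqcup \bs_3), \\
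      \Theta_{12}(z)\,\Theta_{13}(u)^{-1}\,\Theta_{23}(w)^{-1}\; b(z\bs_1 \sqcup \bs_2,\, \bs_3)
    \end{gathered}
  \end{equation}
  of \eqref{eq:parent}.
\end{proof}

\subsection{On the preprojective stack}

\subsubsection{}
\label{sec:preproj-setup}

Now take $\sT = \sA \times \bC^\times_\hbar$, where $\sA$ is the torus
with one coordinate $a_e$ for each edge of $Q$. The quiver $Q^\doub$
is obtained by adding, for each edge $e$, a reversed edge of weight
$\hbar/a_e$. Its representation spaces are the $T^*M(\alpha)$. The
quiver $Q^\trip$ has, in addition, a loop of weight $\hbar^{-1}$ at
each vertex. The module $R$ is the same for all three quivers, and a
superscript on $\zeta$, $\Theta$ or $S$ indicates which quiver is
meant.

Let $Z(\alpha) \subset T^*M(\alpha)$ be the zero fiber of the moment
map, and let $U(\alpha)$ be its open complement. The preprojective
stack is $T^*\fM_Q = \bigsqcup_\alpha [Z(\alpha)/\GL(\alpha)]$, so
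\[ K_\sT(T^*\fM_Q)_\loc = V = \bigoplus_\alpha V(\alpha), \qquad V(\alpha) = K_{\sT \times \GL(\alpha)}(Z(\alpha))_\loc. \]
Define
\[ \rho = c_\alpha\, i_*\colon V(\alpha) \to R(\alpha)_\loc, \qquad c_\alpha = (-\hbar^2)^{\sum_i \binom{\alpha_i}{2}}. \]
The scalar $c_\alpha$ serves only to match Liu's convention for the
twist $\omega$ in \S\ref{def:preproj-product}. The map $\rho$ is
$R(\alpha)$-linear and commutes with $z^{\deg}$. By
Theorem~\ref{thm:injective} and \ref{K:les}, it is an isomorphism onto
the ideal
\[ J(\alpha) = \ker\big(r_\alpha\colon R(\alpha)_\loc \to K_{\sT \times \GL(\alpha)}(U(\alpha))_\loc\big), \]
where $r_\alpha$ is pullback along $U(\alpha) \to \pt$. Tensor
products of localized modules are taken over the field $\bF$.

\subsubsection{}
\label{lem:restriction}

\begin{lemma}
  $\Phi^* J(\alpha+\beta) \subset J(\alpha) \otimes J(\beta)$.
\end{lemma}

\begin{proof}
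  Let $L = \GL(\alpha) \times \GL(\beta)$, and let $\GL(\beta)$ act
  trivially on $U(\alpha)$. Since $\mu(y \oplus 0) = \mu(y) \oplus 0$,
  there is a $(\sT \times L)$-equivariant map of smooth schemes
  \[ U(\alpha) \to U(\alpha+\beta), \qquad y \mapsto y \oplus 0. \]
  An element $h \in J(\alpha+\beta)$ vanishes on the target, and hence
  on the source. By \ref{K:group}, this says that $(r_\alpha \otimes
  \id)\Phi^*h = 0$ in
  \[ K_{\sT \times L}(U(\alpha))_\loc = K_{\sT \times \GL(\alpha)}(U(\alpha))_\loc \otimes R(\beta)_\loc. \]
  So $\Phi^*h \in J(\alpha) \otimes R(\beta)_\loc$. By symmetry,
  $\Phi^*h \in R(\alpha)_\loc \otimes J(\beta)$. Over a field, the
  intersection of these two subspaces is $J(\alpha) \otimes J(\beta)$.
\end{proof}

Hence there is a unique map
\begin{equation} \label{eq:pullback}
  \Phi^*\colon V(\alpha+\beta) \to V(\alpha) \otimes V(\beta) \quad \text{with} \quad (\rho \otimes \rho)\Phi^* = \Phi^*\rho.
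\end{equation}

\subsubsection{}
\label{thm:coVA-preproj}

\begin{theorem}
  Let $\vac$ be the projection to $V(0) = \bF$. The formulas
  \eqref{eq:structure}, with $\Theta^\trip$ in place of $\Theta$ and
  with the pullback \eqref{eq:pullback}, make $K_\sT(T^*\fM_Q)_\loc$ a
  vertex coalgebra over $\bF$. The map $\rho$ embeds it in the vertex
  coalgebra $K_\sT(\fM_{Q^\trip})_\loc$.
\end{theorem}

\begin{proof}
  Identify $V$ with $J = \bigoplus_\alpha J(\alpha)$ using $\rho$.
  Each $J(\alpha)$ is an ideal stable under $z^{\deg}$. Together with
  Lemma~\ref{lem:restriction}, this shows that the operators of
  Theorem~\ref{thm:coVA-smooth} for $Q^\trip$ restrict to $J$. It also
  shows that the series \eqref{eq:three-series} have coefficients in
  $J^{\otimes 3}$ when $h \in J$ and $b \in J^{\otimes 2}$. So $J$
  inherits all the axioms.
\end{proof}

\subsubsection{}

\begin{remark}
  The K\"unneth isomorphism \cite[Lemma 3.3.8]{Liu} was not needed,
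  but it follows. By Theorem~\ref{thm:injective} for $M(\alpha) \oplus
  M(\beta)$, the group $K_{\sT \times L}(Z(\alpha) \times
  Z(\beta))_\loc$ embeds in $R(\alpha)_\loc \otimes R(\beta)_\loc$.
  Its image vanishes on $U(\alpha) \times \{0\}$ and on $\{0\} \times
  U(\beta)$, so it lies in $J(\alpha) \otimes J(\beta)$. Therefore the
  external product $\boxtimes$ from $V(\alpha) \otimes V(\beta)$ is
  bijective.
\end{remark}

\section{The preprojective vertex bialgebra}
\label{sec:bialgebra}

\subsection{Hall products}

\subsubsection{}
\label{sec:quiver-product}

Fix $\alpha$ and $\beta$. Let $P \subset G = \GL(\alpha+\beta)$ be the
stabilizer of the graded subspace $\bC^\alpha$. Write $L$ for its Levi
factor and $\lie{p} = \lie{l} \oplus \lie{n}$ for its Lie algebra. Let
$M(\alpha,\beta) \subset M(\alpha+\beta)$ consist of the
representations which preserve $\bC^\alpha$. The Hall product $f \star
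g$ of $f \in R(\alpha)$ and $g \in R(\beta)$ is defined by pulling $f
\boxtimes g$ back to $M(\alpha,\beta)$ and pushing forward along $G
\times_P M(\alpha,\beta) \to M(\alpha+\beta)$.

The normal space of $M(\alpha,\beta)$ is $\bigoplus_{e\colon i \to j}
a_e\Hom(\bC^{\alpha_i}, \bC^{\beta_j})$, which contributes the
numerator of \eqref{eq:zeta} by \ref{K:smooth}. The space
$\lie{g}/\lie{p} = \bigoplus_i \Hom(\bC^{\alpha_i}, \bC^{\beta_i})$
contributes the denominator by \ref{K:weyl}. Thus
\begin{equation} \label{eq:shuffle}
  (f \star g)(\bs) = \sum_{\bs = \bs' \sqcup \bs''} f(\bs')\, g(\bs'')\, \zeta(\bs', \bs''),
\end{equation}
where $\bs'$ has size $\alpha$ and $\bs''$ has size $\beta$. This
product is associative because $\zeta$ is bimultiplicative.

\subsubsection{}
\label{def:preproj-product}

We recall the preprojective product \cite{SV,VV}, with the twist used
in \cite[\S\S 4.1.5, 4.1.7]{Liu}. Identify $\lie{g}^*$ with $\lie{g}$
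by the trace form, so that $\mu$ maps $M^\doub(\alpha,\beta)$ to
$\hbar\lie{p}$. Taking the subrepresentation, the quotient and the
value of $\mu$ defines a $(\sT \times P)$-equivariant map
\[ q\colon M^\doub(\alpha,\beta) \to B = \big(T^*M(\alpha) \times T^*M(\beta)\big) \times_{\hbar\lie{l}} \hbar\lie{p}. \]
As a $(\sT \times L)$-variety, $B$ is the vector space $T^*M(\alpha)
\times T^*M(\beta) \times \hbar\lie{n}$. The preimage of $Z(\alpha)
\times Z(\beta) \times \{0\}$ is $Z(\alpha,\beta) =
M^\doub(\alpha,\beta) \cap Z(\alpha+\beta)$. Since $B$ is smooth, a
sheaf $\cF$ on $Z(\alpha) \times Z(\beta) \times \{0\}$ has a refined
pullback $q^![\cF] = \sum_k (-1)^k [L_kq^*\cF]$, which is a class on
$Z(\alpha,\beta)$.

\begin{definition}
  Let $p\colon G \times_P Z(\alpha,\beta) \to Z(\alpha+\beta)$ be the
  action map, which is proper. The \emph{twisted Hall product} on $V$
  is
  \[ f \star_\omega g = p_*\big(\omega \otimes q^!(f \boxtimes g)\big), \qquad \omega = \det(\hbar^{-1}\lie{n}). \]
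\end{definition}

\subsubsection{}
\label{lem:algebra-map}

\begin{lemma}[cf. {\cite[\S 2]{NegutWheel}}]
  We have $\rho(f \star_\omega g) = \rho(f) \star \rho(g)$, where
  $\star$ is the product \eqref{eq:shuffle} for $Q^\trip$.
\end{lemma}

\begin{proof}
  By the definition of $q^!$, the pushforward of $q^!(f \boxtimes g)$
  to $M^\doub(\alpha,\beta)$ is $q^*$ of the pushforward of $f
  \boxtimes g$ to $B$. It lies in $\bk_{\sT \times P,\loc} = \bk_{\sT
    \times L,\loc}$, so it can be computed $(\sT \times
  L)$-equivariantly, and it equals $i_*f \cdot i_*g \cdot
  \wedge^\bullet_{-1}(\hbar\lie{n})^\vee$. Multiply by $\omega$ and
  push forward to $T^*M(\alpha+\beta)$ as in
  \S\ref{sec:quiver-product}. The result is
  \[ \rho(f \star_\omega g) = \sum_{\bs = \bs' \sqcup \bs''} \rho(f)(\bs')\, \rho(g)(\bs'')\, \zeta^\doub(\bs', \bs'') \cdot \frac{c_{\alpha+\beta}}{c_\alpha c_\beta} \cdot \omega \cdot \wedge^\bullet_{-1}(\hbar\lie{n})^\vee. \]
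  The weights of $\lie{n}$ are the $s/t$ with $s \in \bs'(i)$ and $t
  \in \bs''(i)$, and $c_{\alpha+\beta}/(c_\alpha c_\beta) =
  (-\hbar^2)^{\dim\lie{n}}$. So each weight contributes
  \[ (-\hbar^2) \cdot \frac{s}{\hbar t} \cdot \Big(1 - \frac{t}{\hbar s}\Big) = 1 - \frac{\hbar s}{t} \]
  to the last three factors. These are the contributions to
  \eqref{eq:zeta} of the loops of weight $\hbar^{-1}$, and they turn
  $\zeta^\doub$ into $\zeta^\trip$.
\end{proof}

\subsection{Product-coproduct compatibility}
\label{sec:compat}

\subsubsection{}
\label{thm:compat-smooth}

Let $\check S(z)$ act on the $(\alpha,\beta)$ component of a tensor
square as multiplication by $S_{\alpha,\beta}(z)$, followed by the
flip $\sigma$.

\begin{theorem}
  $K_\sT(\fM_Q)$ is a vertex bialgebra. That is, $\vac$ and $D(z)$ are
  algebra homomorphisms, $\Y(z)1 = 1 \otimes 1$, and
  \begin{equation} \label{eq:bialgebra}
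    \Y(z)(f \star g) = (\star \otimes \star)\, \check S^{(23)}(z)\, \big(\Y(z)f \otimes \Y(z)g\big).
  \end{equation}
\end{theorem}

\begin{proof}
  Only \eqref{eq:bialgebra} is not immediate from \eqref{eq:shuffle}.
  A splitting of the alphabet $z\bs_1 \sqcup \bs_2$ is a pair of
  splittings $\bs_1 = \bs_1' \sqcup \bs_1''$ and $\bs_2 = \bs_2'
  \sqcup \bs_2''$. So the left hand side is
  \[ \sum f(z\bs_1' \sqcup \bs_2')\, g(z\bs_1'' \sqcup \bs_2'')\, \frac{\zeta(z\bs_1' \sqcup \bs_2',\; z\bs_1'' \sqcup \bs_2'')}{\zeta(z\bs_1' \sqcup z\bs_1'',\; \bs_2' \sqcup \bs_2'')}. \]
  Break the numerator and the denominator into four factors each. The
  factor $\zeta(z\bs_1', \bs_2'')$ cancels, leaving
  \[ \sum \zeta(\bs_1', \bs_1'')\, \zeta(\bs_2', \bs_2'') \cdot \frac{\zeta(\bs_2', z\bs_1'')}{\zeta(z\bs_1'', \bs_2')} \cdot \frac{f(z\bs_1' \sqcup \bs_2')}{\zeta(z\bs_1', \bs_2')} \cdot \frac{g(z\bs_1'' \sqcup \bs_2'')}{\zeta(z\bs_1'', \bs_2'')}. \]
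  Expand at $z = \infty$, over the field of rational functions in the
  other variables. By \eqref{eq:theta} and \eqref{eq:braiding}, the
  three fractions become $S^{(23)}(z)$, $\Y(z)f$ and $\Y(z)g$. The
  first two factors do not involve $z$, and summing against them
  applies $\star \otimes \star$ to each coefficient, after the flip.
  This is the right hand side.
\end{proof}

\subsubsection{}
\label{thm:compat-preproj}

\begin{theorem}
  With the vertex coalgebra structure of
  Theorem~\ref{thm:coVA-preproj} and the product $\star_\omega$, the
  space $K_\sT(T^*\fM_Q)_\loc$ is a vertex bialgebra. In particular,
  \[ \Y(z)(f \star_\omega g) = (\star_\omega \otimes \star_\omega)\, \check S^{\trip,(23)}(z)\, \big(\Y(z)f \otimes \Y(z)g\big). \]
\end{theorem}

\begin{proof}
  The maps $\rho$ and $\rho \otimes \rho$ are injective. They respect
  the vertex coalgebra operators by Theorem~\ref{thm:coVA-preproj},
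  the products by Lemma~\ref{lem:algebra-map}, and $\check S^\trip(z)$
  by linearity over $R(\alpha) \otimes R(\beta)$. So the claim follows
  from Theorem~\ref{thm:compat-smooth} for $Q^\trip$.
\end{proof}

This completes the proof of the main theorems.

\subsection{Comparison with critical K-theory}
\label{sec:comparison}

\subsubsection{}

Our operators are given by Liu's formulas, but he constructs $\Phi^*$
differently \cite[\S 3.3.7]{Liu}. To compare the two, we must quote
the results on which his definition rests. Nothing above depends on
this subsection.

Let $K^\crit(\alpha)$ be the localized Grothendieck group of $(\sT
\times \GL(\alpha))$-equivariant coherent matrix factorizations
$(\cE_0 \rightleftarrows \cE_1)$ of $\phi$ on $T^*M(\alpha) \times
\hbar^{-1}\lie{gl}(\alpha)$. Let $\pi$ be the projection to
$T^*M(\alpha)$. Dimensional reduction (\cite{Isik,Hirano}, \cite[\S
  2.3]{Toda}; see \cite[\S 2.1.2]{VV} for the ungraded form) states
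that
\[ \delta_\alpha\colon V(\alpha) \to K^\crit(\alpha), \qquad [\cF] \mapsto c_\alpha\, [\pi^*i_*\cF \rightleftarrows 0], \]
is an isomorphism. The factor $c_\alpha$ amounts to a shift and a
twist by a power of $\hbar$. Define $K^\crit(\alpha,\beta)$ and the
isomorphism $\delta_{\alpha,\beta}$ in the same way for $M(\alpha)
\oplus M(\beta)$, with the factor $c_\alpha c_\beta$. Liu's $\Phi^*$
is the pullback of matrix factorizations
\[ \Phi_\crit^*\colon K^\crit(\alpha+\beta) \to K^\crit(\alpha,\beta), \]
transported by dimensional reduction. He takes the latter to carry
$\star_\omega$ to the critical Hall product \cite[\S 4.1.7]{Liu}.

\subsubsection{}

\begin{proposition}
  The isomorphisms $\delta_\alpha$ carry $\star_\omega$ to the
  critical Hall product, and
  \[ \Phi_\crit^* \circ \delta_{\alpha+\beta} = \delta_{\alpha,\beta} \circ \boxtimes \circ \Phi^*. \]
\end{proposition}

\begin{proof}
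  The rule $\chi[\cE_0 \rightleftarrows \cE_1] = [\cE_0] - [\cE_1]$
  defines an algebra homomorphism from the critical KHA to
  $K_\sT(\fM_{Q^\trip})_\loc$ \cite[Proposition 3.6]{PadKHA}. The same
  rule defines a map on $K^\crit(\alpha,\beta)$. It commutes with
  pullback, which is computed termwise on factorizations by vector
  bundles. By construction,
  \[ \chi\delta_\alpha = \rho, \qquad \chi\delta_{\alpha,\beta} = c_\alpha c_\beta\, i_*. \]
  So $\chi$ is injective in both cases, by
  Theorem~\ref{thm:injective}. After applying $\chi$, the two claims
  become Lemma~\ref{lem:algebra-map} and \eqref{eq:pullback}.
\end{proof}

\subsubsection{}

\begin{remark}
  Conventions for the shift and twist in dimensional reduction vary,
  and the proof of the main theorems covers all of them. If $c_\alpha$
  is replaced by $\lambda_\alpha c_\alpha$, with $\lambda_\alpha \in
  \bF^\times$ and $\lambda_0 = 1$, it applies unchanged once $\omega$
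  is multiplied by $\lambda_\alpha\lambda_\beta/\lambda_{\alpha+\beta}$.
  The map $\Phi^*$ is divided by the same ratio, so it is determined
  by $\omega$. For instance, $\rho = i_*$ corresponds to the twist
  $(-1)^{\dim\lie{n}}\det(\hbar\lie{n})$ used in \cite{NegutWheel}.
\end{remark}

\phantomsection
\addcontentsline{toc}{section}{References}

\begin{small}
\begin{thebibliography}{BBS13}

\bibitem[AB83]{AB}
M.~F. Atiyah and R.~Bott.
The Yang--Mills equations over Riemann surfaces.
\emph{Philos. Trans. Roy. Soc. London Ser. A} 308, 1983.

\bibitem[BBS13]{BBS}
K.~Behrend, J.~Bryan, and B.~Szendr\H{o}i.
Motivic degree zero Donaldson--Thomas invariants.
\emph{Invent. Math.} 192, 2013.

\bibitem[CG97]{CG}
N.~Chriss and V.~Ginzburg.
\emph{Representation theory and complex geometry}.
Birkh\"auser, 1997.

\bibitem[Dav23]{Davison}
B.~Davison.
The integrality conjecture and the cohomology of preprojective stacks.
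\emph{J. Reine Angew. Math.} 804, 2023.

\bibitem[Gub26]{Gubarevich}
D.~Gubarevich.
Polynomial realizations and wheel conditions for moment-map zero fibres.
arXiv:2601.00124.

\bibitem[Hir17]{Hirano}
Y.~Hirano.
Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau--Ginzburg models.
\emph{Compos. Math.} 153, 2017.

\bibitem[Isi13]{Isik}
M.~U. Isik.
Equivalence of the derived category of a variety with a singularity category.
\emph{Int. Math. Res. Not.}, 2013.

\bibitem[JKL26]{JKL}
S.~Jindal, \v{S}.~Kaubrys, and A.~Latyntsev.
Critical CoHAs, vertex coalgebras and deformed Drinfeld coproducts.
arXiv:2603.21707.

\bibitem[JN26]{JN}
S.~Jindal and A.~Negu\c{t}.
K-theoretic Hall algebras and Coulomb branches.
arXiv:2605.19487.

\bibitem[Joy21]{Joyce}
D.~Joyce.
Enumerative invariants and wall-crossing formulae in abelian categories.
arXiv:2111.04694.

\bibitem[KS11]{KS}
M.~Kontsevich and Y.~Soibelman.
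Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants.
\emph{Commun. Number Theory Phys.} 5, 2011.

\bibitem[Lat21]{Latyntsev}
A.~Latyntsev.
Cohomological Hall algebras and vertex algebras.
arXiv:2110.14356.

\bibitem[Liu22]{Liu}
H.~Liu.
Multiplicative vertex algebras and quantum loop algebras.
arXiv:2210.04773. Numbering refers to the revised version.

\bibitem[Neg14]{NegutShuffle}
A.~Negu\c{t}.
The shuffle algebra revisited.
\emph{Int. Math. Res. Not.}, 2014. arXiv:1209.3349.

\bibitem[Neg23]{NegutWheel}
A.~Negu\c{t}.
Shuffle algebras for quivers and wheel conditions.
\emph{J. Reine Angew. Math.} 795, 2023. arXiv:2108.08779.

\bibitem[Pad21]{PadHopf}
T.~P\u{a}durariu.
K-theoretic Hall algebras of quivers with potential as Hopf algebras.
arXiv:2106.05169.

\bibitem[Pad23]{PadKHA}
T.~P\u{a}durariu.
Categorical and K-theoretic Hall algebras for quivers with potential.
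\emph{J. Inst. Math. Jussieu} 22, 2023.

\bibitem[SV13]{SV}
O.~Schiffmann and E.~Vasserot.
The elliptic Hall algebra and the K-theory of the Hilbert scheme of $\mathbb{A}^2$.
\emph{Duke Math. J.} 162, 2013.

\bibitem[Tho87]{Thomason}
R.~W. Thomason.
Algebraic K-theory of group scheme actions.
In \emph{Algebraic topology and algebraic K-theory}, Ann. of Math. Stud. 113, Princeton, 1987.

\bibitem[Tod24]{Toda}
Y.~Toda.
\emph{Categorical Donaldson--Thomas theory for local surfaces}.
Lecture Notes in Mathematics, Springer, 2024.

\bibitem[VV22]{VV}
M.~Varagnolo and E.~Vasserot.
K-theoretic Hall algebras, quantum groups and super quantum groups.
\emph{Selecta Math.} 28, 2022. arXiv:2011.01203.

\bibitem[YZ18]{YZ}
Y.~Yang and G.~Zhao.
Cohomological Hall algebras and affine quantum groups.
\emph{Selecta Math.} 24, 2018. arXiv:1604.01865.

\bibitem[Zha19]{Zhao}
Y.~Zhao.
The Feigin--Odesskii wheel conditions and sheaves on surfaces.
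Preprint, 2019.

\bibitem[ZZ26]{ZZ}
Y.~Zhou and T.~Zhu.
The K\"unneth formula for preprojective stacks and integral slope factorization for the twisted Hall product.
arXiv:2612.13185.

\end{thebibliography}
\end{small}

\end{document}
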